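\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of $L^p-L^q$ local smoothing estimates]{A short proof of $L^p-L^q$ local smoothing estimates for conic phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp regularity $L^p-L^q$ local smoothing estimates of Beltran and Saari, for all positively curved conic phases and in a somewhat larger range. It uses the $k$-broad restriction estimate and the ordinary decoupling theorem for the circular cone. Narrow decoupling, interpolation of broad norms and scale-dependent parameters are not needed.
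\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. The solution of the Cauchy problem
\[
(\partial_t^2-\Delta)u=0,\qquad u(\cdot,0)=f,\qquad \partial_tu(\cdot,0)=0
\]
in $\R^n\times\R$ is the average of the half-waves $e^{\pm it\sqrt{-\Delta}}f$. We treat $e^{it\sqrt{-\Delta}}$ as a member of a larger family. Write $\Phi$ for the set of real functions $\varphi$, smooth on $\R^n\setminus\{0\}$ and homogeneous of degree one, whose Hessian has $n-1$ positive eigenvalues at every point. For $\varphi\in\Phi$ put
\[
U_\varphi f(x,t):=\frac1{(2\pi)^n}\int_{\R^n}e^{i(x\cdot\xi+t\varphi(\xi))}\widehat f(\xi)\ud\xi .
\]
Suppose $1<p\le q<\infty$ and $p'<q$. At a fixed time, $U_\varphi$ maps $L^p$ to the Sobolev space $L^q_{-\bar s_{p,q}}$, where
\[
\bar s_{p,q}:=(n-1)\Big(\frac12-\frac1q\Big)+\frac1p-\frac1q ;
\]
see \cite{Brenner,Miyachi,Peral}. Sogge \cite{Sogge} found that integration in time recovers part of this loss. The expected gain \cite{Sogge,SS,TV} is
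\[
\sigma_{p,q}:=\min\Big\{\frac1q,\ \frac{n-1}2\Big(\frac1{p'}-\frac1q\Big)\Big\},
\]
and the two entries agree on the \emph{critical line} $\frac1q=\frac{n-1}{n+1}\frac1{p'}$.

\begin{conjecture}\label{conj}
Let $1<p\le q<\infty$ and $p'<q$. For every $\varphi\in\Phi$ and every $\sigma<\sigma_{p,q}$,
\[
\Big(\int_1^2\|U_\varphi f(\cdot,t)\|_{L^q_{-\bar s_{p,q}+\sigma}(\R^n)}^q\ud t\Big)^{1/q}\lesssim\|f\|_{L^p(\R^n)} .
\]
\end{conjecture}

For $p=q\ge\frac{2(n+1)}{n-1}$ this follows from the decoupling theorem of Bourgain and Demeter \cite{BD} by the method of Wolff \cite{Wolff}; see also \cite{BHS}. Gan, He, Li and Wu \cite{GHLW} lowered the exponent for $n\ge3$. For $\varphi(\xi)=|\xi|$, the case $p=q$, and with it the whole range, was settled by Guth, Wang and Zhang \cite{GWZ} when $n=2$, and in all dimensions in a recent preprint of OpenAI \cite{OpenAI}; see \cite{Wang} for an exposition. The latter proof is built on the quadratic form that defines the light cone, and we know of no version of it for general $\varphi$. We do not use it.

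For $p<q$, bilinear restriction estimates give sharp results on part of the critical line \cite{TV,Lee}. Beltran and Saari \cite{BS} went further by means of $k$-broad estimates. They showed how a sharp estimate at one diagonal point produces a polygon of sharp estimates off the diagonal. This note gives a simpler proof of their theorems.

\emph{Throughout, $r\in[\frac{2n}{n-1},\frac{2(n+1)}{n-1}]$ is an exponent such that Conjecture \ref{conj} holds for $p=q=r$.} One may take the least such exponent, called $\bar p_n$ in \cite{BS}. One may also take $r=\frac{2(n+1)}{n-1}$, which makes the results unconditional.

\begin{theorem}[{\cite[Theorem 1.2]{BS}}]\label{thm:critical}
Conjecture \ref{conj} holds on the critical line for
\[
q\ge\frac{2r(n^2+3n-1)-4n(n+4)}{(n-1)\big((n+2)r-2(n+3)\big)},
\]
and in particular for $q\ge\frac{2(n^2+6n-1)}{(n-1)(n+5)}$.
\end{theorem}

To describe the polygon, set
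\[
a:=\frac12-\frac1r,\qquad d:=2n-\frac1a\in[0,n-1],
\]
and for $2\le k\le n+1$ put $\Delta_k:=(n+4-k)(k+d)+(n-1)(2k-3)$ and
\begin{equation}\label{eq:vertices}
Z_k=\Big(\frac1{\bar p(k)},\frac1{\bar q(k)}\Big):=\Big(\frac12-\frac{2k-3}{\Delta_k},\ \frac12-\frac{k+d}{\Delta_k}\Big).
\end{equation}
These are the exponents of \cite[Theorem 1.3]{BS}, where they appear as expanded fractions with common numerator $2(r-2)\Delta_k$. Let
\[
Z_*=(1/r,1/r),\qquad P_0=(0,0),\qquad P_1=(1,0),\qquad P_2=(1/2,1/2).
\]

\begin{theorem}[{\cite[Theorem 1.3]{BS}}]\label{thm:polygon}
Let $\mathfrak P_n$ be the convex hull of $P_0$, $P_1$, $Z_*$, $Z_2,\dots,Z_{n+1}$, and let $\mathfrak T_n$ be the triangle with vertices $Z_3,P_1,P_2$. Conjecture \ref{conj} holds for every pair $(p,q)$ in its range with $(1/p,1/q)\in\mathfrak P_n\cup\mathfrak T_n$.

In particular, taking $r=\frac{2(n+1)}{n-1}$, it holds for $2\le k\le n+1$ at
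\[
\bar p(k)=\frac{2(n^2+2nk-k^2+3k-1)}{n^2+2nk-k^2-k+5},\qquad
\bar q(k)=\frac{2(n^2+2nk-k^2+3k-1)}{n^2+2nk-k^2+k-2n+1}.
\]
\end{theorem}

Two restrictions that are implicit in \cite{BS} are explicit here. First, $\bar p(k)>\bar q(k)$ when $k>d+3$, and translation invariance excludes any estimate with $p>q$. Second, the gain for general $\varphi$ is written there as $1/q$. This equals $\sigma_{p,q}$ on and below the critical line, while above it the Knapp example allows no more than $\sigma_{p,q}$.

Both theorems follow by interpolation from the next one.

\begin{theorem}\label{thm:main}
Let $3\le k\le n+1$, $p_k:=\frac{2(n+k+1)}{n+k-1}$, $0\le\theta\le1$ and
\begin{equation}\label{eq:pq}
\frac1p=\frac{1-\theta}2+\frac\theta r,\qquad \frac1q=\frac{1-\theta}{p_k}+\frac\theta r .
\end{equation}
Conjecture \ref{conj} holds for $(p,q)$ provided that
\begin{equation}\label{eq:condition}
(k-3)\Big(\frac12-\frac1p\Big)\le\frac{n-1}{p'}-\frac{n+1}q .
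\end{equation}
\end{theorem}

The corresponding condition in \cite{BS} has $\frac12-\frac1q$ on the left, so \eqref{eq:condition} is weaker. The gain comes from summing over sectors in $\ell^p$, an idea taken from the off-diagonal restriction estimates of Ou and Wang \cite[Theorem 2]{OW}.

As in \cite{BS}, the proof is a broad-narrow induction in the manner of \cite{BG,Guth18}, and the $k$-broad estimate of \cite{GLMX,Schippa} is quoted from the literature. Three changes make the argument short.
\begin{enumerate}
\item The exponents \eqref{eq:pq} satisfy $2\le p\le q\le\frac{2(n+1)}{n-1}$. The ordinary decoupling theorem therefore applies to \emph{any} set of sectors, and the narrow decoupling theorems of \cite{Harris,GLMX} are unnecessary. All that matters about the narrow sectors is their number.
\item We induct with $\|f\|_2^{1-\theta}\|f\|_r^\theta$ in place of $\|f\|_p$, and we realise the broad part as a function. The usual H\"older inequality then replaces the interpolation of broad norms, and $f$ is not split into level sets inside the induction. Mixed norms of this kind are familiar from \cite{Guth16}.
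\item With a polynomial weight in time, a step of the induction loses no power or logarithm of the scale $R$. There is a single large constant $K$, and the class of phases does not depend on $R$. The induction becomes the recursion $Q(R)\le C+\frac12Q(R/K^2)$.
\end{enumerate}
Any such induction, including that of \cite{BS}, uses the hypothesis on $r$ uniformly over a class of phases. Lemma \ref{lem:uniform} shows that this uniformity is automatic.

\subsubsection*{Structure of the paper}
In \S\ref{sec:initial} we localise in frequency and state the estimate to be proved by induction. The broad part is treated in \S\ref{sec:broad} and the narrow part in \S\ref{sec:decoupling}. Rescaling and uniformity are the subject of \S\ref{sec:Lorentz}. The theorems are proved in \S\ref{sec:proof}.

\subsubsection*{Notation}
We write $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$, and $b(D)$ is the Fourier multiplier operator with symbol $b$. Implicit constants may depend on $n$, on the exponents, and on $\varphi$ and $b$ where these occur. Other dependence is shown by subscripts. We always take $0<\eps<1/6$ and $f\in L^2(\R^n)$.

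\section{Initial reductions}\label{sec:initial}

\subsection{Dyadic decomposition}\label{subsec:dyadic}
For $1\le p\le q\le\infty$ let
\[
\beta(p,q):=\max\Big\{(n-1)\Big(\frac12-\frac1p\Big),\ \frac{n+1}{2q}-\frac{n-1}{2p}\Big\}.
\]
Call the point $(1/p,1/q)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\|U_\varphi b(D)f\|_{L^q(\R^n\times[R,2R])}\lesssim_\eps R^{\beta(p,q)+\eps}\|f\|_p\qquad(R\ge1)
\end{equation}
for all $\varphi\in\Phi$, $b\in C_c^\infty(\R^n\setminus\{0\})$ and $\eps$. In the range of Conjecture \ref{conj},
\[
\beta(p,q)=\bar s_{p,q}-\sigma_{p,q}+\frac{n+1}q-\frac np .
\]
After a dilation by $R$, \eqref{eq:admissible} is thus the conjectured estimate for frequencies of size $R$. The low frequency part of $U_\varphi$ has a bounded and integrable kernel. Summing over dyadic $R$, we see that Conjecture \ref{conj} holds for $(p,q)$ if and only if $(1/p,1/q)$ is admissible. In particular $Z_*$ is admissible, with $\beta(r,r)=(n-1)a$.

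For $t\ge1$ the kernel of $U_\varphi b(D)$ has $L^1$ norm $O(t^{(n-1)/2})$ and $L^\infty$ norm $O(t^{-(n-1)/2})$ \cite[Chapters VIII and IX]{Stein}. These bounds and Plancherel's theorem show that $P_0$, $P_1$ and $P_2$ are admissible. Since $\beta$ is affine in $(1/p,1/q)$ on each closed side of the critical line, the Riesz--Thorin theorem shows that \emph{the admissible points on either side form a convex set}.

We shall work with the measures
\[
\mathrm{d}\mu_R:=(1+|t|/R)^{-4}\ud x\ud t .
\]
Sum \eqref{eq:admissible} at $Z_*$ over dyadic time intervals, using $((n-1)a+\eps)r<4$. Negative times are handled by conjugation and reflection, and $|t|\le1$ by Young's inequality. The result is
\begin{equation}\label{eq:diagonal}
\|U_\varphi b(D)f\|_{L^r(\mu_R)}\lesssim_\eps R^{(n-1)a+\eps}\|f\|_r\qquad(R\ge1).
\end{equation}

\subsection{A quantitative family of propagators}
Fix a dimensional constant $0<c\le1/8$, small enough for Theorem \ref{thm:broad} below, and define the sectors
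\[
\Xi(\omega,L):=\{\xi:\ |\xi_1-1|\le c,\ |\xi'/\xi_1-\omega|\le c/L\},\qquad \Xi:=\Xi(0,1).
\]
For a smooth real function $h$ on the closed unit ball of $\R^{n-1}$, let $T_h$ be the propagator with phase $\xi_1h(\xi'/\xi_1)$. Thus $T_hf=U_\varphi f$ if $h=\varphi(1,\cdot)$ and $\supp\widehat f\subset\Xi$.

Let $h_\circ(v):=|v|^2/2$. For an integer $K\ge2$, let $\bH_K$ be the set of $h$ with
\[
h(0)=0,\qquad\nabla h(0)=0,\qquad |\partial^\alpha(h-h_\circ)|\le4^{-K^2}\quad\text{for }2\le|\alpha|\le K .
\]
These classes decrease with $K$, and
\begin{equation}\label{eq:close}
\|h-h_\circ\|_{C^1}\lesssim K^{-2}\qquad(h\in\bH_K).
\end{equation}
They are a scale-independent version of the nearly parabolic phases of \cite{GLMX}.

\begin{proposition}\label{prop:main}
Let $k,\theta,p,q$ satisfy \eqref{eq:pq} and \eqref{eq:condition}, and write
\[
\beta:=\beta(p,q)=(n-1)\Big(\frac12-\frac1p\Big)=(n-1)a\theta,\qquad [f]:=\|f\|_2^{1-\theta}\|f\|_r^\theta .
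\]
For every $\eps$ there is a $K$ such that
\begin{equation}\label{eq:goal}
\|T_hf\|_{L^q(\mu_R)}\lesssim_\eps R^{\beta+\eps}[f]
\end{equation}
for all $h\in\bH_K$, all $R\ge1$ and all $f$ with $\supp\widehat f\subset\Xi$.
\end{proposition}

\section{\texorpdfstring{$k$}{k}-broad estimates}\label{sec:broad}

\subsection{Sectors and cubes}
Choose a nonnegative $\chi\in C_c^\infty(B^{n-1}(0,c))$ whose translates by $\frac cn\Z^{n-1}$ sum to $1$. Choose $\zeta\in C_c^\infty((1-2c,1+2c))$ equal to $1$ on $[1-c,1+c]$. Let $\Omega$ be the set of $\omega\in\frac{c}{nK}\Z^{n-1}$ with $|\omega|\le2c$, and define
\[
\widehat{f_\omega}(\xi):=\zeta(\xi_1)\,\chi\big(K(\xi'/\xi_1-\omega)\big)\widehat f(\xi)\qquad(\omega\in\Omega).
\]
If $\supp\widehat f\subset\Xi$, then $f=\sum_\omega f_\omega$ and $\supp\widehat{f_\omega}\subset\Xi\cap\Xi(\omega,K)$. The multipliers overlap boundedly and are linear images of one bump function. Interpolation between $s=2$ and $s=\infty$ therefore gives, uniformly in $K$,
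\begin{equation}\label{eq:orth}
\Big(\sum_{\omega\in\Omega}\|f_\omega\|_s^s\Big)^{1/s}\lesssim\|f\|_s\qquad(2\le s<\infty).
\end{equation}

At frequencies with $\xi'/\xi_1=v$, the graph of the phase has normal vector
\[
G_h(v):=\big(v\cdot\nabla h(v)-h(v),\,-\nabla h(v),\,1\big).
\]
Say that $\omega$ is \emph{near} a subspace $V\subset\R^{n+1}$ if $\measuredangle(G_h(v),V)\le K^{-2}$ for some $v$ with $|v-\omega|\le c/K$. Tile $\R^{n+1}$ by cubes $B$ of diameter $K^2$. Given an integer $A$, put
\[
m_f(B):=\min_{V_1,\dots,V_A}\ \max_{\omega\text{ near no }V_j}\|T_hf_\omega\|_{L^{p_k}(B)},
\]
where the $V_j$ range over subspaces of dimension $k-1$ and an empty maximum is $0$.

\begin{theorem}[{\cite[Theorem 5.3]{GLMX}, \cite[Theorem 1.2]{Schippa}}]\label{thm:broad}
Let $2\le k\le n+1$. For every $\eps$ there are integers $A$ and $K_0$ with the following property. For all $K\ge K_0$, all $h\in\bH_K$ and all balls $B_R\subset\R^{n+1}$ of radius $R\ge K^2$,
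\[
\Big(\sum_{B\subset B_R}m_f(B)^{p_k}\Big)^{1/p_k}\lesssim_{K,\eps}R^\eps\|f\|_2 .
\]
\end{theorem}

The cited theorems hold uniformly over normalised classes of phases, which contain $\bH_K$ once $K$ is large. They use balls of radius $K^2$, and each of our cubes lies in such a ball. It is important that $A$ does not depend on $K$. We may assume $K_0\ge n+2$.

\subsection{Counting narrow sectors}
Counts of the following kind occur in \cite{OW,GLMX}. We give a proof by convexity.

\begin{lemma}\label{lem:count}
Let $3\le k\le n+1$ and $h\in\bH_K$. At most $O(K^{k-3})$ points of $\Omega$ are near a given subspace $V$ of dimension $k-1$.
\end{lemma}

\begin{proof}
We may assume that $K$ is large and that some point is near $V$. Let $\gamma(v):=(|v|^2/2,-v)\in\R^n$. By \eqref{eq:close}, $G_h(v)=(\gamma(v),1)+O(K^{-2})$. So $W:=\{w:(w,1)\in V\}$ is an affine space of dimension $k-2$. For each $\omega$ near $V$ there are $v$ and $w\in W$ with
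\[
|v-\omega|\le c/K,\qquad w=\gamma(v)+O(K^{-2}).
\]
At the cost of a constant factor, keep only pairs $(v_i,w_i)$ whose $v_i$ are $C/K$-separated, with $C$ a large dimensional constant. Then the $w_i$ are $1/K$-separated. Moreover, the functional $\ell_i(y):=y_1+y'\cdot v_i$ satisfies
\[
\ell_i(w_j)-\ell_i(w_i)=\tfrac12|v_j-v_i|^2+O(K^{-2})>0\qquad(j\ne i).
\]
Hence every $w_i$ is a vertex of the convex hull $P\subset W$ of these points.

Enclose $P$ in a sphere $S\subset W$ of radius $O(1)$. Following an outer normal to $P$ from $w_i$, we reach a point $s_i\in S$ whose nearest point in $P$ is $w_i$. The nearest point map onto a convex set is $1$-Lipschitz. So the $s_i$ are $1/K$-separated points of the $(k-3)$-dimensional sphere $S$, and there are $O(K^{k-3})$ of them.
\end{proof}

\subsection{The broad part}
We use Theorem \ref{thm:broad} only through the following consequence.

\begin{lemma}\label{lem:broad}
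Let $3\le k\le n+1$, $K\ge K_0$ and $h\in\bH_K$. For every $f$ there are sets $\Omega_B\subset\Omega$ with $\#\Omega_B\lesssim_\eps K^{k-3}$ such that the function
\[
F:=\sum_B\one_B\sum_{\omega\in\Omega\setminus\Omega_B}|T_hf_\omega|
\]
satisfies $\|F\|_{L^{p_k}(\mu_R)}\lesssim_{K,\eps}R^\eps\|f\|_2$ for all $R\ge K^2$.
\end{lemma}

\begin{proof}
Let $\Omega_B$ consist of the points near one of the subspaces that attain $m_f(B)$. Lemma \ref{lem:count} bounds $\#\Omega_B$, and $\|F\|_{L^{p_k}(B)}\lesssim_Km_f(B)$.

Let $L\ge K^2$ and tile $\R^n$ by cubes $I$ of side $L$. Put $f^I:=f\one_{CI}$, with $C$ a large dimensional constant. Integration by parts shows that the kernel of $f\mapsto T_hf_\omega(\cdot,t)$ is $O_K(|x|^{-n-1})$ for $|x|\gg1+|t|$. So on every cube $B$ that meets $I\times[-L,L]$,
\[
|T_h(f-f^I)_\omega(x,t)|\lesssim_KE(x):=|f|*(L+|\cdot|)^{-n-1}(x).
\]
Using the subspaces that attain $m_{f^I}(B)$, we get $m_f(B)\le m_{f^I}(B)+C_K\|E\|_{L^{p_k}(B)}$. Theorem \ref{thm:broad} now gives
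\[
\|F\|_{L^{p_k}(\R^n\times[-L,L])}\lesssim_{K,\eps}L^\eps\Big(\sum_I\|f^I\|_2^{p_k}\Big)^{1/p_k}+L^{1/p_k}\|E\|_{L^{p_k}(\R^n)}\lesssim L^\eps\|f\|_2 .
\]
Here we used $p_k\ge2$ and Young's inequality $\|E\|_{p_k}\lesssim L^{-1}\|f\|_2$. Sum over $L=2^jR$, $j\ge0$, against the weight.
\end{proof}

\section{Decoupling}\label{sec:decoupling}

The surface $2\xi_1\tau=|\xi'|^2$ is a rotation of the light cone. The theorem of Bourgain and Demeter can therefore be stated as follows.

\begin{theorem}[{\cite[Theorem 1.2]{BD}}]\label{thm:BD}
Let $2\le q\le\frac{2(n+1)}{n-1}$. Suppose that for each $\omega\in\Omega$ the function $F_\omega$ on $\R^{n+1}$ has Fourier support in
\[
\Big\{(\xi,\tau):\ \tfrac12\le\xi_1\le2,\ \ \Big|\frac{\xi'}{\xi_1}-\omega\Big|\lesssim K^{-1},\ \ \Big|\tau-\frac{|\xi'|^2}{2\xi_1}\Big|\lesssim K^{-2}\Big\}.
\]
Then $\|\sum_\omega F_\omega\|_q\lesssim_\eps K^\eps(\sum_\omega\|F_\omega\|_q^2)^{1/2}$.
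\end{theorem}

\begin{lemma}\label{lem:narrow}
Let $2\le p\le q\le\frac{2(n+1)}{n-1}$, $h\in\bH_K$ and $R\ge K^2$. For arbitrary sets $\Omega_B\subset\Omega$ with at most $M$ elements each,
\[
\Big\|\sum_B\one_B\sum_{\omega\in\Omega_B}T_hf_\omega\Big\|_{L^q(\mu_R)}\lesssim_\eps K^\eps M^{\frac12-\frac1p}\Big(\sum_{\omega\in\Omega}\|T_hf_\omega\|_{L^q(\mu_R)}^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $\psi$ on $\R^{n+1}$ with $|\psi|\ge1$ on the unit ball and $\supp\widehat\psi\subset B(0,c)$. Let $z_B=(x_B,t_B)$ be the centre of $B$ and put $\psi_B(z):=\psi((z-z_B)/K^2)$. By \eqref{eq:close}, Theorem \ref{thm:BD} applies to the functions $\psi_BT_hf_\omega$, $\omega\in\Omega_B$. Together with H\"older's inequality it gives
\[
\Big\|\sum_{\omega\in\Omega_B}T_hf_\omega\Big\|_{L^q(B)}\lesssim_\eps K^\eps M^{\frac12-\frac1p}\Big(\sum_{\omega\in\Omega}\|\psi_BT_hf_\omega\|_q^p\Big)^{1/p}.
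\]
Let $w_B:=(1+|t_B|/R)^{-4}$. Since $K^2\le R$, the density of $\mu_R$ is comparable to $w_B$ on $B$, and $\sum_Bw_B|\psi_B|^q\lesssim(1+|t|/R)^{-4}$. Multiply the last display by $w_B^{1/q}$ and take the $\ell^q$ norm in $B$. As $p\le q$, Minkowski's inequality moves this norm inside the $\ell^p$ norm in $\omega$.
\end{proof}

\section{Lorentz rescaling}\label{sec:Lorentz}

\subsection{The change of variables}
For $|\omega|\le1/4$ and $L\ge2$ define
\[
h_{\omega,L}(v):=L^2\big(h(\omega+v/L)-h(\omega)\big)-L\nabla h(\omega)\cdot v\qquad(|v|\le1).
\]

\begin{lemma}\label{lem:rescale}
If $h\in\bH_K$, then $h_{\omega,L}\in\bH_K$. For any $h$, let $f(x)=g(x_1+\omega\cdot x',x'/L)$. Then $\supp\widehat f\subset\Xi(\omega,L)$ if and only if $\supp\widehat g\subset\Xi$, and in that case
\[
\|f\|_s=L^{\frac{n-1}s}\|g\|_s,\qquad
\|T_hf\|_{L^s(\mu_R)}=L^{\frac{n+1}s}\|T_{h_{\omega,L}}g\|_{L^s(\mu_{R/L^2})}.
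\]
\end{lemma}

\begin{proof}
For $|\alpha|\ge2$ we have $\partial^\alpha(h_{\omega,L}-h_\circ)(v)=L^{2-|\alpha|}\partial^\alpha(h-h_\circ)(\omega+v/L)$, which proves the first claim. The substitution $\xi=(\eta_1,\eta_1\omega+\eta'/L)$ maps $\Xi$ onto $\Xi(\omega,L)$ and gives
\[
T_hf(x,t)=T_{h_{\omega,L}}g\Big(x_1+\omega\cdot x'+th(\omega),\ \frac{x'+t\nabla h(\omega)}L,\ \frac t{L^2}\Big).
\]
The identities for the norms follow.
\end{proof}

\subsection{Uniformity in the phase}
The hypothesis on $r$ concerns one phase at a time. A condensation of singularities argument makes it uniform.

\begin{lemma}\label{lem:uniform}
For every $\eps$ there is a $K_1$ such that
\[
\|T_hf\|_{L^r(\mu_R)}\lesssim_\eps R^{(n-1)a+\eps}\|f\|_r
\]
for all $h\in\bH_{K_1}$, all $R\ge1$ and all $f$ with $\supp\widehat f\subset\Xi$.
\end{lemma}

\begin{proof}
Let $\Gamma(h)\le\infty$ be the best constant for a single $h$. It depends only on the values of $h$ for $|v|\le c$. Since $2(n-1)a+2\eps<3$, Lemma \ref{lem:rescale} gives
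\begin{equation}\label{eq:Gamma}
\Gamma(h_{\omega,L})\le L^3\Gamma(h)\qquad\text{if }\Xi(\omega,L)\subset\Xi .
\end{equation}
If the lemma fails, there are $h_j\in\bH_j$ with $\Gamma(h_j)\ge4^{4j}$ for all $j\ge2$. We place all of them inside a single phase.

Take $\vartheta\in C_c^\infty(B^{n-1}(0,1))$ equal to $1$ for $|v|\le1/2$. Put $\omega_j:=2^{-j}e_1$ and
\[
E(v):=\sum_{j\ge2}4^{-2j}\big(\vartheta\cdot(h_j-h_\circ)\big)\big(4^j(v-\omega_j)\big).
\]
The terms have disjoint supports, none of which contains $0$. For $j\ge m$ the $j$th term has $C^m$ norm $O_m(4^{jm-j^2})$. So $E$ is smooth and all its derivatives vanish at $0$. Let $H^0(v):=(1+|v|^2)^{1/2}$ and
\[
H:=H^0+\vartheta(\cdot/\delta)\,(1+h_\circ+E-H^0).
\]
The last factor is $O(|v|^3)$, so $H$ has positive definite Hessian on $\R^{n-1}$ if $\delta$ is small. Define $\varphi(\xi):=\xi_1H(\xi'/\xi_1)$ for $\xi_1>0$ and $\varphi(\xi):=|\xi|$ otherwise. Then $\varphi\in\Phi$, and so $\Gamma(H)<\infty$ by \eqref{eq:diagonal}.

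For large $j$ we have $H_{\omega_j,4^j}=h_j$ on $|v|\le1/2$. Then \eqref{eq:Gamma} gives $4^{4j}\le4^{3j}\Gamma(H)$ for all large $j$, which is absurd.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\subsection*{Broad-narrow analysis}
We first prove Proposition \ref{prop:main}. Fix $\eps$, and let $K\ge\max\{K_0,K_1\}$ be an integer to be chosen. Let $Q(R)$ be the best constant in \eqref{eq:goal} at scale $R$, over all $h\in\bH_K$ and all $f$ with $\supp\widehat f\subset\Xi$. Bernstein's inequality and Plancherel's theorem give $\|T_hf\|_{L^{p_k}(\mu_R)}\lesssim R^{1/p_k}\|f\|_2$. By Lemma \ref{lem:uniform} and H\"older's inequality, it follows that
\begin{equation}\label{eq:base}
Q(R)\lesssim_\eps R\qquad(R\ge1).
\end{equation}

Now let $R\ge K^2$, and take $\Omega_B$ and $F$ from Lemma \ref{lem:broad}. Then
\[
|T_hf|\le F+|N|,\qquad N:=\sum_B\one_B\sum_{\omega\in\Omega_B}T_hf_\omega .
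\]
Since $F\le\sum_\omega|T_hf_\omega|$, Lemma \ref{lem:uniform} and \eqref{eq:orth} give $\|F\|_{L^r(\mu_R)}\lesssim_{K,\eps}R^{(n-1)a+\eps}\|f\|_r$. Combining this with Lemma \ref{lem:broad}, we obtain
\begin{equation}\label{eq:F}
\|F\|_{L^q(\mu_R)}\le\|F\|_{L^{p_k}(\mu_R)}^{1-\theta}\|F\|_{L^r(\mu_R)}^\theta\lesssim_{K,\eps}R^{\beta+\eps}[f].
\end{equation}

To estimate $N$, apply Lemma \ref{lem:rescale} with $L=K$ to each $f_\omega$. The quantity $[\,\cdot\,]$ scales like the $L^p$ norm, and $\frac{n-1}p+2\beta=\frac{n-1}{p'}$. Hence
\[
\|T_hf_\omega\|_{L^q(\mu_R)}\le K^{\frac{n+1}q-\frac{n-1}{p'}-2\eps}\,Q(R/K^2)\,R^{\beta+\eps}[f_\omega].
\]
By H\"older's inequality and \eqref{eq:orth},
\[
\Big(\sum_\omega[f_\omega]^p\Big)^{1/p}\le\Big(\sum_\omega\|f_\omega\|_2^2\Big)^{\frac{1-\theta}2}\Big(\sum_\omega\|f_\omega\|_r^r\Big)^{\frac\theta r}\lesssim[f].
\]
Lemma \ref{lem:narrow} with $M\lesssim_\eps K^{k-3}$ therefore yields
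\begin{equation}\label{eq:N}
\|N\|_{L^q(\mu_R)}\lesssim_\eps K^{(k-3)(\frac12-\frac1p)+\frac{n+1}q-\frac{n-1}{p'}-\eps}\,Q(R/K^2)\,R^{\beta+\eps}[f].
\end{equation}

\subsection*{Closing the induction}
By \eqref{eq:condition}, the exponent of $K$ in \eqref{eq:N} is at most $-\eps$. Adding \eqref{eq:F} and \eqref{eq:N} gives
\[
Q(R)\le C_{K,\eps}+C_\eps K^{-\eps}Q(R/K^2)\qquad(R\ge K^2),
\]
where $C_\eps$ does not depend on $K$. Choose $K$ so that $C_\eps K^{-\eps}\le1/2$. By \eqref{eq:base}, $Q$ is bounded on $[1,K^2]$, so it is bounded on $[1,\infty)$. This proves Proposition \ref{prop:main}.

\subsection*{Proof of Theorem \ref{thm:main}}
The case $\theta=1$ is the hypothesis on $r$, so assume $\theta<1$. Then $p<q$.

Let $\varphi\in\Phi$ and $\xi_0\ne0$. The Hessian of $\varphi$ at $\xi_0$ is positive semidefinite with kernel $\R\xi_0$. After a linear change of variables we may thus assume that $\xi_0=e_1$ and that $h:=\varphi(1,\cdot)$ has the identity as its Hessian at $0$. Then $h_{0,L}\to h_\circ$ in $C^\infty$ as $L\to\infty$, so $h_{0,L}\in\bH_K$ for some $L$. Proposition \ref{prop:main}, Lemma \ref{lem:rescale} and the inequality $\mu_R\le\mu_{L^2R}$ give \eqref{eq:goal} for $U_\varphi f$ whenever $\widehat f$ is supported in the neighbourhood $\Xi(0,L)$ of $\xi_0$. A finite partition of unity on $\supp b$ then gives
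\begin{equation}\label{eq:mixed}
\|U_\varphi b(D)f\|_{L^q(\R^n\times[R,2R])}\lesssim_\eps R^{\beta+\eps}[f]\qquad(f\in L^2\cap L^r).
\end{equation}

It remains to replace $[f]$ by $\|f\|_p$, which is done by the usual level set argument. After a frequency cutoff and by Bernstein's inequality, we may assume $\|f\|_p=1$ and $\|f\|_\infty\lesssim1$. Let $m:=n/(1-p/q)$. Split $f$ into $O(\log 2R)$ pieces $f\one_{\{2^{j-1}<|f|\le2^j\}}$ and a remainder $e$ with $|e|\le\min\{|f|,R^{-m}\}$. Each piece $g$ has $[g]\le2\|g\|_p\le2$, so \eqref{eq:mixed} applies to it. The remainder satisfies $\|e\|_q\le R^{-m(1-p/q)}=R^{-n}$, and it contributes $O(1)$ by the $L^1$ bound for the kernel. Hence $(1/p,1/q)$ is admissible. \qed

\subsection*{Sharp regularity estimates on the critical line}
Only elementary geometry is left. Use the coordinates $X=\frac12-\frac1p$ and $Y=\frac12-\frac1q$. For real $\kappa$ define
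\[
L_\kappa:=(n+\kappa+1)(Y-X)+X/a-1,\qquad M_\kappa:=(n+4-\kappa)Y+(n-1)X-1 .
\]
The critical line is $M_3=0$. The points \eqref{eq:pq} are those with $L_k=0$ and $0\le X\le Y$, and \eqref{eq:condition} reads $(k-3)X\le M_3$.

Since $L_k-M_k=(2k-3)Y-(k+d)X$, the point $Z_k=(X_k,Y_k)$ of \eqref{eq:vertices} solves $L_k=M_k=0$. It satisfies
\[
0<Y_k\le\tfrac13,\qquad M_3(Z_k)=(k-3)Y_k,\qquad X_k=\rho_kY_k,\quad\text{where }\rho_\kappa:=\frac{2\kappa-3}{\kappa+d}.
\]
For $\kappa\ge2$ the function $\rho_\kappa$ is positive and increasing, and $\rho_{d+3}=1$. So if $3\le k\le d+3$, then $X_k\le Y_k$ and $(k-3)X_k\le M_3(Z_k)$. By Theorem \ref{thm:main}, these points $Z_k$ are admissible.

In particular $Z_3$ is an admissible point of the critical line, and so the segment $[Z_3,P_1]$ is admissible. The lower bound for $q$ in Theorem \ref{thm:critical} equals $\bar q(3)$, so that theorem is proved. \qed

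\subsection*{Sharp regularity estimates away from the critical line}
By the convexity noted in \S\ref{subsec:dyadic}, the following two sets are admissible:
\begin{itemize}
\item the triangle $\mathfrak T_n=\{-Y\le X\le\rho_3Y,\ M_3\le0\}$;
\item the convex hull $\mathfrak P'$ of $P_0$, $P_1$, $Z_*$ and the $Z_k$ with $3\le k\le d+3$, which lies in $\{M_3\ge0\}$.
\end{itemize}
To prove Theorem \ref{thm:polygon}, we check that $\mathfrak P_n\cap\{X\le Y\}\subset\mathfrak P'\cup\mathfrak T_n$.

For $3\le\kappa\le d+3$ let $\Lambda_\kappa:=L_\kappa+(1-\rho_\kappa)M_\kappa$. For every $k$,
\[
\Lambda_\kappa(Z_k)=(\kappa-k)(\rho_\kappa-\rho_k)Y_k\ge0 .
\]
At $Z_*$ we have $L_\kappa=0$ and $M_\kappa=(d+3-\kappa)a\ge0$. At $P_0$ both functions are positive. At $P_1$ we have $L_\kappa\ge\kappa$ and $M_\kappa=(3-\kappa)/2$. Hence $\Lambda_\kappa\ge0$ on $\mathfrak P_n$, with strict inequality at $P_0$ and $P_1$.

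Now $\Lambda_{d+3}(Z_*)=0$, $\Lambda_3(Z_3)=0$, and $Y\le1/2$ on $\mathfrak P_n$. It follows that $\mathfrak P_n$ meets the diagonal only in $[Z_*,P_0]$ and the critical line only in $[Z_3,P_1]$. Cut $\mathfrak P_n$ along these two lines. The part with $X\le Y$ and $M_3\ge0$ is $\mathfrak P'$. The part with $M_3\le0$ is the triangle with vertices $Z_2,Z_3,P_1$. This triangle lies in $\mathfrak T_n$, because $0<\rho_2<\rho_3$ and $M_3(Z_2)<0$. \qed

\begin{remark}
If $4\le k<d+3$, then \eqref{eq:condition} is strict at $Z_k$. Decreasing $\theta$ slightly gives admissible points with $\Lambda_k<0<M_3$, and these lie outside $\mathfrak P_n\cup\mathfrak T_n$. For example, when $n=3$, $r=4$ and $k=4$, Theorem \ref{thm:main} reaches $(p,q)=(3,24/7)$, whereas $(\bar p(4),\bar q(4))=(28/9,7/2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHS}
D.~Beltran, J.~Hickman, and C.~D. Sogge.
Variable coefficient Wolff-type inequalities and sharp local smoothing estimates for wave equations on manifolds.
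\emph{Anal. PDE}, 13:403--433, 2020.

\bibitem{BS}
D.~Beltran and O.~Saari.
$L^p-L^q$ local smoothing estimates for the wave equation via $k$-broad Fourier restriction.
arXiv:2203.07923, 2022.

\bibitem{BD}
J.~Bourgain and C.~Demeter.
The proof of the $l^2$ decoupling conjecture.
\emph{Ann. of Math. (2)}, 182:351--389, 2015.

\bibitem{BG}
J.~Bourgain and L.~Guth.
Bounds on oscillatory integral operators based on multilinear estimates.
\emph{Geom. Funct. Anal.}, 21:1239--1295, 2011.

\bibitem{Brenner}
P.~Brenner.
On $L_p-L_{p'}$ estimates for the wave-equation.
\emph{Math. Z.}, 145:251--254, 1975.

\bibitem{GHLW}
S.~Gan, D.~He, X.~Li, and S.~Wu.
On local smoothing estimates for wave equations.
arXiv:2502.05973, 2025.

\bibitem{GLMX}
C.~Gao, B.~Liu, C.~Miao, and Y.~Xi.
Improved local smoothing estimate for the wave equation in higher dimensions.
\emph{J. Funct. Anal.}, 284, 2023. arXiv:2108.06870.

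\bibitem{Guth16}
L.~Guth.
A restriction estimate using polynomial partitioning.
\emph{J. Amer. Math. Soc.}, 29:371--413, 2016.

\bibitem{Guth18}
L.~Guth.
Restriction estimates using polynomial partitioning II.
\emph{Acta Math.}, 221:81--142, 2018.

\bibitem{GWZ}
L.~Guth, H.~Wang, and R.~Zhang.
A sharp square function estimate for the cone in $\R^3$.
\emph{Ann. of Math. (2)}, 192:551--581, 2020.

\bibitem{Harris}
T.~L.~J. Harris.
Improved decay of conical averages of the Fourier transform.
\emph{Proc. Amer. Math. Soc.}, 147:4781--4796, 2019.

\bibitem{Lee}
S.~Lee.
Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces.
\emph{J. Funct. Anal.}, 241:56--98, 2006.

\bibitem{Miyachi}
A.~Miyachi.
On some estimates for the wave equation in $L^p$ and $H^p$.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 27:331--354, 1980.

\bibitem{OpenAI}
OpenAI.
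Local smoothing for the Euclidean wave equation.
Preprint, 25 October 2026.

\bibitem{OW}
Y.~Ou and H.~Wang.
A cone restriction estimate using polynomial partitioning.
\emph{J. Eur. Math. Soc.}, 24:3557--3595, 2022.

\bibitem{Peral}
J.~C. Peral.
$L^p$ estimates for the wave equation.
\emph{J. Funct. Anal.}, 36:114--145, 1980.

\bibitem{Schippa}
R.~Schippa.
Oscillatory integral operators with homogeneous phase functions.
\emph{J. Anal. Math.}; arXiv:2109.14040.

\bibitem{SS}
W.~Schlag and C.~D. Sogge.
Local smoothing estimates related to the circular maximal theorem.
\emph{Math. Res. Lett.}, 4:1--15, 1997.

\bibitem{Sogge}
C.~D. Sogge.
Propagation of singularities and maximal functions in the plane.
\emph{Invent. Math.}, 104:349--376, 1991.

\bibitem{Stein}
E.~M. Stein.
\emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}.
Princeton University Press, 1993.

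\bibitem{TV}
T.~Tao and A.~Vargas.
A bilinear approach to cone multipliers. II. Applications.
\emph{Geom. Funct. Anal.}, 10:216--258, 2000.

\bibitem{Wang}
X.~Wang.
OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective.
arXiv:2611.30274, 2026.

\bibitem{Wolff}
T.~Wolff.
Local smoothing type estimates on $L^p$ for large $p$.
\emph{Geom. Funct. Anal.}, 10:1237--1288, 2000.

\end{thebibliography}

\end{document}
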